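\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof\ }}{\hfill$\Box$\par\medskip}
\newcommand{\ep}{{\mathbb E}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\Pb}{\overline{\Psi}}
\newcommand{\lb}{\overline{\lambda}}
\begin{document}
\title{The optimal constant in the R\'enyi entropy power inequality on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf English abstract}:
We identify the best constant in the R\'enyi Entropy Power Inequality for sums
of arbitrarily many independent real random variables, for every order
$q\geq2$. It is the smaller of the two-summand constant and an explicit
constant, approached by long sums of the Student-$r$ variables which maximise
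R\'enyi entropy. There is a phase transition: the Student constant is optimal
for $2\leq q\leq60$, and two summands are extremal for $q\geq70$.

{\bf French title}: La constante optimale dans l'in\'egalit\'e de la puissance
entropique de R\'enyi sur la droite.

{\bf French abstract}:
Pour tout ordre $q\geq2$, nous identifions la meilleure constante pour les
sommes de variables r\'eelles ind\'ependantes. Elle provient soit de longues
sommes de variables de Student-$r$, soit de sommes de deux termes. Le premier
cas se produit pour $q\leq60$, le second pour $q\geq70$.

{\bf Keywords}: characteristic function, Entropy Power Inequality, maximum
entropy, phase transition, R\'enyi entropy

{\bf Mathematics Subject Classification}: Primary 94A17; Secondary 60E15

\section{Introduction}

The Entropy Power Inequality of Shannon and Stam says exactly how much entropy
must be gained when independent random variables are added. One would like to
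know the same for R\'enyi entropy.

\begin{definition}
For $q>1$ and a real random variable $X$ with density $f$, the $q$-R\'enyi
entropy power is $N_q(X)=(\int f^q)^{-2/(q-1)}$. We write $c_q$ for the largest
constant such that
\begin{equation}\label{eq:epi}
N_q(X_1+\cdots+X_k)\geq c_q\sum_{i=1}^kN_q(X_i)
\end{equation}
for all $k$ and all independent $X_1,\ldots,X_k$, and $c_q^{(2)}$ for the
largest constant when $k=2$.
\end{definition}

For a given variance, $N_q$ is maximised by a Student-$r$ distribution
\cite{chv,lyz}. Johnson and Vignat \cite{jv} sought an Entropy Power Inequality
in which these maximisers are extremal, and obtained one by changing both the
convolution and the entropy functional. For ordinary addition the following is
known.
\begin{enumerate}
\item Bobkov and Chistyakov \cite{bc} proved that $c_q\geq q^{1/(q-1)}/e$, and
Ram and Sason \cite{rs} improved the constant for each $k$. Wu and Li \cite{wl}
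show that these constants are the best which hold in all dimensions at once.
\item For $q=\infty$ the constant on the line is $1/2$, attained by two uniform
variables \cite{bc2,mmx}. This rests on the theorems of Rogozin \cite{rog} and
Ball \cite{ball}.
\item Wang and Madiman \cite{wm} conjectured that Student-$r$ summands minimise
the left side of (\ref{eq:epi}) when the $N_q(X_i)$ are fixed. Jaye, Livshyts,
Paouris and Pivovarov \cite{jlpp} disproved this for $q=k=2$.
\end{enumerate}
We show that the maximisers do determine $c_q$ over a wide range of orders, and
describe what happens beyond that range.

Throughout this paper $2\leq q<\infty$, $s=1/(q-1)$, and $p=1+s$ is the exponent
conjugate to $q$. The maximiser $R_q$ of variance $1$ has density proportional
to $(1-x^2/(2s+3))_+^s$, and
$$\nu:=N_q(R_q)=\frac{\pi\,\Gamma(1+s)^2}{\Gamma(3/2+s)^2}\,(2s+3)
\left(\frac{2s+3}{2s+2}\right)^{2s}.$$
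For a standard Gaussian $Z$, and independent $U,U'$ uniform on $[-1,1]$, put
$$\gamma_q=\frac{N_q(Z)}{N_q(R_q)}=\frac{2\pi q^s}{\nu},\qquad
u_q=\frac{N_q(U+U')}{2N_q(U)}=\frac12\left(\frac{q+1}2\right)^{2s}.$$

\begin{theorem}\label{thm:main}
For every $q\geq2$,
$$c_q=\min\left(\gamma_q,\;c_q^{(2)}\right).$$
Moreover:
\begin{enumerate}
\item If $2\leq q\leq60$ then $c_q=\gamma_q$.
\item If $q\geq70$ then $c_q=c_q^{(2)}<\gamma_q$, and
$\frac12(2u_q)^{1/p^2}\leq c_q\leq u_q$.
\item For every $q\geq2$, if no $N_q(X_i)$ exceeds $5/12$ of $\sum_jN_q(X_j)$,
then (\ref{eq:epi}) holds with the constant $\gamma_q$, and this is best
possible.
\end{enumerate}
\end{theorem}

For example $c_2=36\pi/125=0.904\ldots$ and $c_3=3\sqrt3/(2\pi)=0.826\ldots$,
where \cite{bc} gives $0.735\ldots$ and $0.637\ldots$. Part 3 covers any three
or more identically distributed summands. We do not treat $q<2$ or higher
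dimensions. Nor do we find $c_q^{(2)}$ in closed form, or show that it crosses
$\gamma_q$ only once in $(60,70)$.

The use of H\"older's inequality on characteristic functions goes back to
Haagerup \cite{haa} and Ball \cite{ball}, and the comparison of their level sets
to Nazarov and Podkorytov \cite{np}. Chasapis, K\"onig and Tkocz \cite{ckt}
found a similar transition for negative moments of sums of uniform variables. In
those results the laws of the summands are fixed up to scale, whereas here they
are arbitrary. The proof involves finitely many evaluations of explicit
functions, which we list so that they can be checked on a calculator.

We record some facts for later use. $N_q$ is non-increasing in $q$, and does not
decrease when an independent variable is added, so we discard summands with
$N_q(X_i)=0$. Replacing each density by its symmetric decreasing rearrangement
preserves $N_q(X_i)$ and does not increase the left side of (\ref{eq:epi})
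\cite{wm}. Hence {\em all summands are assumed symmetric and unimodal}. Their
sums then have the same property.

Write $L(s)=\log(\nu/12)$ and $P=\pi/\sqrt\nu$. We have $L(0)=0$ and
$L'(s)=2A(s+1)-2A(s+3/2)$, where $A(x)=(\log\Gamma)'(x+1)-\log x$ is decreasing
and convex. So $L$ is increasing and concave. From $L(1/6)=0.03726\ldots$ and
$L(1/4)=0.05308\ldots$ we obtain
\begin{equation}\label{eq:P}
\begin{array}{ll}
P\leq0.9069-0.1s,\quad\log(2P/\sqrt\pi)\leq0.0231-0.11s&\quad(s\leq1/6),\\[2pt]
\log(2P/\sqrt\pi)\leq0.0231-0.106s&\quad(s\leq1/4).
\end{array}
\end{equation}

\section{Characteristic functions and the Student constant}\label{sec:fourier}

In this section we prove (\ref{eq:epi}) with the constant $\gamma_q$, except
when $q$ is large and two summands carry most of the entropy power.

\begin{definition}
A characteristic function $\psi$ is {\em standard} if it belongs to a symmetric
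unimodal variable $X$ with $N_q(X)=\nu$. For standard $\psi,\psi_1,\psi_2$ put
\begin{align*}
\Psi_r(\psi)&=\sqrt{2r/\pi}\int_0^\infty|\psi(t)|^r\,dt,\\
K(\omega,r)&=\sqrt{2(1+\omega)/\pi}\int_0^\infty|\psi_1(t)|\,
\bigl|\psi_2\bigl(t\sqrt{\omega/r}\bigr)\bigr|^r\,dt.
\end{align*}
\end{definition}
Both expressions equal $1$ if every function is replaced by $G(t)=e^{-t^2/2}$.

Let $m=0.2173$. For $s\leq1/4$ we use the parameters
$$\begin{array}{l|ccccc}
&\theta&y&\alpha&M&\Lambda_0\\\hline
\mbox{range A: }0<s\leq1/6&0.36&m&0.8314&0.0076&0.7205\\
\mbox{range B: }1/6<s\leq1/4&1/3&0.255&0.8352&0.012&0.73
\end{array}$$
and the function
\begin{equation}\label{eq:Pb}
\Pb(r)=\left(1+\frac{3\theta}{4r}\right)^{-1/2}
+\sqrt{\frac{2r}\pi}\;y^{r-2}\left(P-\alpha+M\Bigl(1-\frac2r\Bigr)\right).
\end{equation}

\begin{proposition}\label{prop:cf}
Standard characteristic functions have the following properties.
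\begin{enumerate}
\item $\Psi_2\leq2P/\sqrt\pi$.
\item If $s\geq1/4$ then $\Psi_r\leq1$ for all $r\geq2$.
\item If $s\leq1/4$ then $\Psi_r\leq\Pb(r)$ for all $r\geq2$. The function $\Pb$
is convex on $[2,4.8]$ and less than $1$ on $[2.4,\infty)$. Further,
$\int_E|\psi|^r\leq\int_0^{|E|}G^r$ whenever $r\geq1$ and $E\subset(0,\infty)$
has measure $|E|\leq1.6$.
\item If $s\leq1/4$, $r\geq2$ and $0.81\leq\omega\leq1.54$, then
$$K(\omega,r)\leq J+m\sqrt{1+1/\omega}\,\bigl(\Pb(r)-1\bigr).$$
In range A, $J=0.9909$ for $\omega\leq1.2$ and $J=0.985$ for $\omega>1.2$. In
range B, $J=0.996$.
\end{enumerate}
\end{proposition}
\begin{proof} See Sections \ref{sec:level} and \ref{sec:integrals}. \end{proof}

Write $S=X_1+\cdots+X_k$ and $\lambda_i=N_q(X_i)/\sum_jN_q(X_j)$, ordered so
that $\lambda_1\geq\lambda_2\geq\cdots$. Put $\mu=1-\lambda_1$ and
$T=1-\lambda_1-\lambda_2$. Our aim is
\begin{equation}\label{eq:aim}
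N_q(S)\geq\gamma_q\sum_iN_q(X_i).
\end{equation}
One very large summand can be handled by Young's inequality.

\begin{lemma}\label{lem:young}
Let $\lb=0.55+0.5s$ for $s\leq1/6$, and $\lb=0.565+0.41s$ for $s\geq1/6$. If
$\lambda_1\geq\lb$ then (\ref{eq:aim}) holds.
\end{lemma}
\begin{proof} See Section \ref{sec:young}. \end{proof}

\begin{proposition}\label{prop:far}
Equation (\ref{eq:aim}) holds if $\lambda_1\leq5p/12$. It also holds if
$s\geq s_0$ and $T\geq T_0$ for some column of the table
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
s_0&0&0.04&0.06&0.08&0.10&0.12&0.14\\\hline
T_0&0.2&0.15&0.126&0.099&0.07&0.04&0
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
Scale so that $\sum N_q(X_i)=\nu$. Then $X_i$ has characteristic function
$\psi_i(t\sqrt{\lambda_i})$, with $\psi_i$ standard. Beckner's sharp
Hausdorff--Young inequality \cite{bec} bounds the $L^q$ norm of a function by a
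constant times the $L^p$ norm of its Fourier transform, with equality for
Gaussians. So $N_q(S)\geq N_q(Z)$, which is (\ref{eq:aim}), will follow from
$$I:=\sqrt{2p/\pi}\int_0^\infty\prod_i|\psi_i(t\sqrt{\lambda_i})|^p\,dt\leq1.$$
By H\"older's inequality $I\leq\prod_i\Psi_{p/\lambda_i}(\psi_i)^{\lambda_i}$.
By Proposition \ref{prop:cf} this is at most $1$ if $\lambda_1\leq5p/12$, or if
$s\geq1/4$ and $\lambda_1\leq p/2$. We exclude these cases, and by Lemma
\ref{lem:young} we assume $\lambda_1\leq\lb$. Write $D(a\|b)$ for the relative
entropy between Bernoulli distributions.

{\bf The case $s\geq1/4$.} Apply H\"older's inequality with weight $p/2$ on the
first factor, and share the remaining weight in proportion to the $\lambda_j$.
Parts 1 and 2 of Proposition \ref{prop:cf} give
$$2\log I\leq p\log\frac{2P}{\sqrt\pi}+D\Bigl(\frac p2\Big\|\lambda_1\Bigr)
\leq p\log\frac{2P}{\sqrt\pi}+\frac{(\lb-p/2)^2}{2\lb(1-\lb)}.$$
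Both terms decrease in $s$ as long as $\lb>p/2$. At $s=1/4$ they are at most
$-0.0043$ and $0.0041$, so $I\leq1$.

{\bf Reduction for $s<1/4$.} Put $\rho=(1+s)/(1-s)$ and
$\omega=\rho\mu/\lambda_1$. For $j\geq2$ put $x_j=\lambda_j/\mu$ and
$r_j=\rho/x_j$. Since $5p/12<\lambda_1\leq\lb$, we have
$0.81\leq\omega\leq1.54$.

Write $|\psi_1|^p=|\psi_1|^{2s}|\psi_1|^{1-s}$, and use H\"older's inequality
with weights $s$ and $(1-s)x_j$. Since $p/\lambda_1=2s+(1-s)(1+\omega)$, we
obtain
$$\log I\leq s\log\Psi_2(\psi_1)+\tfrac12\bigl(\log(1-s+sz)-s\log z\bigr)
+(1-s)\sum_{j\geq2}x_j\log K_j,$$
where $z=2/(1+\omega)$, and $K_j=K(\omega,r_j)$ is formed from $\psi_1$ and
$\psi_j$. The middle term is at most $s(z-1-\log z)/2$. This is at most
$0.0026s$ for $\omega\leq1.2$, and at most $0.0133s$ otherwise. By (\ref{eq:P})
it is enough to show that
\begin{equation}\label{eq:goal}
\eta+\sum_{j\geq2}x_j\log K_j\leq0,
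\end{equation}
where $\eta=0.0018$ for $\omega\leq1.2$ and $\eta=0.0039$ for $\omega>1.2$. In
range A with $\omega\leq1.2$, we may and do take instead
$\eta=s(0.0257-0.11s)/(1-s)$.

Besides Proposition \ref{prop:cf}.4, we have a second bound on $K$. For
conjugate exponents $\sigma,\sigma'$, H\"older's inequality gives
$$\log K(\omega,r)\leq\frac{\log\Psi_\sigma(\psi_1)}\sigma
+\frac{\log\Psi_{\sigma'r}(\psi_2)}{\sigma'}
+\frac12D\Bigl(\frac1\sigma\Big\|\frac1{1+\omega}\Bigr).$$
Taking $\sigma=2$ or $\sigma=7/3$, we get $\log K(\omega,r)\leq e(r)$ for
$r\geq8/7$, where
$$e(r)=\begin{cases}
\frac12\log(2P/\sqrt\pi)+\frac12\log\Pb(2r)+0.0028&(\omega\leq1.2),\\[2pt]
\frac37\log\Pb(7/3)+\frac47\log\Pb(7r/4)+0.0013&(\omega>1.2).
\end{cases}$$
By convexity, bounds on $\Pb$ over subintervals of $[2,4.8]$ need only be
checked at the endpoints.

{\bf Range B.} If $r_j\geq2.4$ then $\log K_j\leq-0.004$, by Proposition
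\ref{prop:cf}.4. Otherwise $1.4\leq r_j<2.4$. Since $P\leq0.8902$, the values of
$\Pb$ at $7/3$, $2.45$, $2.8$, $4.8$ are at most $0.9943$, $0.9913$, $0.9843$,
$0.978$. Hence $e(r_j)\leq-0.0028$ for $\omega\leq1.2$, and $e(r_j)\leq-0.006$
for $\omega>1.2$. This proves (\ref{eq:goal}).

{\bf Range A.} From now on we replace $P$ in (\ref{eq:Pb}), and
$\log(2P/\sqrt\pi)$ in $e$, by the upper bounds in the first line of
(\ref{eq:P}). For $r_j\geq2$, Proposition \ref{prop:cf}.4 gives
$\log K_j\leq\kappa(r_j)$, where
$$\kappa(r)=\begin{cases}-0.0091+0.325\,(\Pb(r)-1)_+&(\omega\leq1.2),\\
-0.015+0.295\,(\Pb(r)-1)_+&(\omega>1.2).\end{cases}$$
This is non-increasing in $r$. As $\Pb(2)\leq1.02384-0.11s$, we have
$\eta+\kappa(2)<0$, so we are done if every $r_j\geq2$.

Otherwise $r_2<2$ and $x:=x_2>1/2$, while $r_j\geq1/(1-x)>2$ for $j\geq3$. It
remains to show that
\begin{equation}\label{eq:H}
H:=\eta+x\,e(\rho/x)+(1-x)\,\kappa\bigl(1/(1-x)\bigr)\leq0.
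\end{equation}
For $\omega\leq1.2$, the derivative of $\eta$ in $s$ is at most $0.0257$, while
the first term of $e$ contributes $-0.055xs$ to $H$. Also $\Pb$ decreases and
$\rho$ increases with $s$. So, in both cases for $\omega$, the bounds below need
only be computed at the smallest value of $s$ concerned.

Suppose first that $x\leq0.6$, and compute at $s=0$. For $\omega>1.2$, both $e$
and $\kappa$ are below $-0.007$, so $H<0$. For $\omega\leq1.2$ we have the upper
bounds
$$\begin{array}{c|ccc}
x&(0.5,\,0.51]&(0.51,\,0.55]&(0.55,\,0.6]\\\hline
e&0.00114&0.00156&0.00261\\
\kappa&-0.00135&-0.00232&-0.0061
\end{array}$$
and again $H<0$. These bounds come from the values $0.973921$, $0.974728$,
$0.976784$ of $\Pb$ at $3.92$, $3.63$, $3.33$, and its values $1.02384$,
$1.02085$, $1.00902$ at $2$, $2.04$, $2.22$.

Suppose finally that $x>0.6$. Then $1/(1-x)>2.4$, so $\kappa$ is $-0.0091$ or
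$-0.015$. Let $\rho_0$ be the value of $\rho$ at $s_0$. We have $x=1-T/\mu$ and
$\mu=\omega/(\omega+\rho)<7/12$. Hence $x\leq x_*$, where
$$x_*=1-T_0(1+\rho_0/1.2)\quad(\omega\leq1.2),\qquad
x_*=1-12T_0/7\quad(\omega>1.2).$$
The largest value of $e$ on $[\rho_0/x_*,2]$ is at the left endpoint. Since also
$\eta+\kappa<0$, it suffices to evaluate (\ref{eq:H}) at $s=s_0$, $x=x_*$. This
gives the following upper bounds on $10^4H$:
$$\begin{array}{c|ccccccc}
s_0&0&0.04&0.06&0.08&0.10&0.12&0.14\\\hline
\omega\leq1.2&-10&-4&-3&-3&-3&-5&-1\\
\omega>1.2&-34&-27&-27&-26&-25&-25&-19
\end{array}$$
and the result follows.
\end{proof}

\section{Two dominant summands and the phase transition}

In this section we treat the remaining configurations. We may assume that
$s_0\leq s\leq s_1$ for consecutive entries $s_0,s_1$ of (\ref{eq:table}), that
$T$ is less than the entry $T_0$ under $s_0$, and that $\lambda_1\leq\lb$. Scale
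so that
$$N_q(X_1)=(1+d)^2,\qquad N_q(X_2)=(1-d)^2.$$
Put $W=X_3+\cdots+X_k$, $\tau=T/(1-T)$ and $\tau_0=T_0/(1-T_0)$. Then
$\sum N_q(X_i)=2(1+d^2)(1+\tau)$. Since $\lambda_2/\lambda_1\geq23/57$, we have
$0\leq d\leq0.225$.

Our first tool is an approximate form, for finite $q$, of Rogozin's reduction to
uniform variables.

\begin{lemma}\label{lem:unif}
Let $f,g$ be symmetric unimodal densities. Suppose that $f$ has $q$-entropy
power $\ell^2$, and let $f^\circ$ be the uniform density on $[-\ell/2,\ell/2]$.
For $n>1$,
$$\|f*g\|_n\leq\|g\|_n^{1/q}\,\|f^\circ*g\|_n^{1/p}.$$
\end{lemma}
\begin{proof}
By duality $\|f*g\|_n=\int fV$, where $V=g*w$ and $w$ is symmetric decreasing
with unit norm in the dual of $L^n$. Then $V$ is symmetric decreasing. Put
$c=V(\ell/2)$ and $\overline V=\int f^\circ V$. Since $\|f\|_q=\ell^{-1/p}$, two
applications of H\"older's inequality give
\begin{align*}
\int fV&\leq c+\ell^{-1/p}\|(V-c)_+\|_p\\
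&\leq c+(V(0)-c)^{1/q}(\overline V-c)^{1/p}\leq V(0)^{1/q}\,\overline V^{1/p}.
\end{align*}
Finally $V(0)\leq\|g\|_n$ and $\overline V\leq\|f^\circ*g\|_n$.
\end{proof}

\begin{definition}
Put $h_0=\sqrt{0.0986\,\tau}$ and $h=\max\bigl(d,\sqrt{h_0^2+7d^2/12}\bigr)$,
and define
\begin{align*}
\Phi(s,h)&=-\frac2p\log(1-h)+\frac{2s}{p^2}\log\frac{q+1}{2(1+qh)}
-\log(2\gamma_q),\\
F(\tau,d)&=\Phi(s,h)-\log(1+\tau)-3.03\,d^2.
\end{align*}
\end{definition}
Note that $h_0\leq0.158$ and $h\leq0.244$ in our range.

\begin{lemma}\label{lem:F}
We have
$$\log\frac{N_q(S)}{\gamma_q\sum N_q(X_i)}\geq F(\tau,d)-\frac s{5000},$$
and the last term can be omitted when $\tau=0$.
\end{lemma}
\begin{proof}
Let $U_1,U_2$ be centred uniform variables on intervals of lengths $1+d$ and
$1-d$. Applying Lemma \ref{lem:unif} to $X_2$ and then to $X_1$,
\begin{equation}\label{eq:tounif}
N_q(S)\geq(1+d)^{2/q}(1-d)^{2/(pq)}N_q(U_1+U_2+W)^{1/p^2}.
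\end{equation}
The prefactor is at least $(1-d^2)^{2/q}$. The density of $U_1+U_2$ is
$$\Delta(x)=\frac{(1-\max(d,|x|))_+}{1-d^2}.$$
Let $W'$ be $W$ clipped to $[-3h_0,3h_0]$. This can only increase the
expectation of a symmetric decreasing function. So, by the duality used above,
the density of $U_1+U_2+W$ has $L^q$ norm at most that of
$g(x)=\ep\Delta(x-W')$.

We claim that $\ep\max(d,|W'|)\geq h$. This is clear if $h=d$, so we may suppose
that $\delta=d/(3h_0)\leq0.52$. By H\"older's inequality and Proposition
\ref{prop:cf}.3, and since $\Pb(2)\leq2P/\sqrt\pi+0.00052$, the density of $W$
satisfies
$$\int f_W^2\leq\frac{\Pb(2)}{2P/\sqrt\pi}\,\bigl(2(1+d^2)\tau\bigr)^{-1/2}
\leq\frac2{9h_0}.$$
Apply the Cauchy--Schwarz inequality to $f_W$ and $(3h_0-\max(d,|x|))_+$. With
$\xi=\delta^2(3-2\delta)$, this gives
$\ep\max(d,|W'|)\geq h_0(3-2\sqrt{1-\xi})$. The claim follows because
$$(3-2\sqrt{1-\xi})^2\geq1+2\xi+\tfrac32\xi^2
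\geq1+\delta^2(6-4\delta+5.76\delta^2)\geq1+\tfrac{21}4\delta^2.$$

The function $x\mapsto\ep\max(d,|x-W'|)$ is even, convex and at least $|x|$.
Hence $(1-d^2)g(x)\leq1-\max(h,|x|)$ for $|x|\leq1-3h_0$. For larger $|x|$,
convexity and the symmetry of $W'$ give $(1-d^2)g(x)\leq(1-|x|+3h_0)_+/2$.
Integrating,
$$(1-d^2)^q\int g^q\leq\frac2{q+1}\left((1-h)^q(1+qh)+(3h_0)^{q+1}\right).$$
On each of the six intervals $[s_0,s_1]$ we have
$(3h_0)^{q+1}\leq10^{-4}(0.756)^q\leq10^{-4}(1-h)^q$. Substitute in
(\ref{eq:tounif}), and use $\log(1+d^2)-2\log(1-d^2)\leq3.03d^2$.
\end{proof}

\begin{lemma}\label{lem:calc}
For $0\leq d\leq0.225$ we have $F(0,d)\geq F(0,0)$, and:
\begin{enumerate}
\item If $q\leq60$ and $0\leq\tau\leq\tau_0$, then $F(\tau,d)\geq s/5000$.
\item If $q>60$ and $6s^2\leq\tau\leq\tau_0$, then
$F(\tau,d)\geq\min(0,\log(u_q/\gamma_q))+s/5000$.
\item If $q\geq70$ then $u_q<\gamma_q$.
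\end{enumerate}
\end{lemma}
\begin{proof} See Section \ref{sec:calc}. \end{proof}

For $q>60$ and very small $\tau$ these estimates cannot be enough, since
$c_q^{(2)}$ is not known exactly. Instead we show that a nearly extremal pair
has a sharp peak, so that adding $W$ gains more than it costs.

\begin{lemma}\label{lem:tiny}
If $q>60$ and $\tau\leq6s^2$ then $N_q(S)\geq c_q^{(2)}\sum N_q(X_i)$.
\end{lemma}
\begin{proof}
Suppose not. Let $g$ be the density of $X_1+X_2$, and put $n=q/2$ and $w=g^n$.
Since $N_q(X_1+X_2)\leq N_q(S)$ and $c_q^{(2)}\leq u_q$,
$$\|w\|_2^2\geq\frac2{q+1}\bigl((1+d^2)(1+\tau)\bigr)^{-(q-1)/2}.$$
On the other hand, two applications of Lemma \ref{lem:unif} give
$$\|w\|_1\leq(1-d^2)^{-1/2}\left(\frac{2(1+nd)}{(n+1)(1+d)^n}\right)^{1/p^2}.$$
For $n\geq30$ and $d\leq0.225$ we have $n\log(1+d)-\log(1+nd)\geq1.5nd^2$. So
the factors involving $d$ have product at most $1$ in the quotient below, and
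$$\frac{\|w\|_1^2}{\|w\|_2^2}\leq\frac8q\left(\frac{q+2}4\right)^{4s}e^{3s}
\leq\frac{10.2}q.$$

We now argue as in Nash's inequality. The probability density
$\widehat w^2/(\pi\|w\|_2^2)$ on $(0,\infty)$ is bounded by $1/(0.3q)$. Put
$v=2(1+d^2)\tau/\nu$, so that $v\geq\tau/6.03$ and $vq^2\leq1.1$. Let $\phi_W$
be the characteristic function of $W$. By H\"older's inequality and the last
statement of Proposition \ref{prop:cf}.3,
\begin{align*}
\frac{\ep\int w(x-W)w(x+W)\,dx}{\|w\|_2^2}
&\leq\sup_{|E|=0.3q}\frac1{0.3q}\int_E|\phi_W(2t)|\,dt\\
&\leq\frac1{0.3q}\int_0^{0.3q}e^{-2vt^2}dt\;\leq\;1-0.056\,vq^2.
\end{align*}

Next, for $a,b\geq0$,
$$\left(\frac{a+b}2\right)^q\leq\frac1q\cdot\frac{a^q+b^q}2+\frac1p(ab)^{q/2}.$$
Indeed this says that $q(\cosh^qx-1)\leq\cosh qx-1$. On differentiating, it
follows from $(1+t)^q-(1-t)^q\geq2qt$ with $t=\tanh x\geq0$.

The density of $S$ is $\ep(g(x-W)+g(x+W))/2$. By Jensen's inequality and the
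last two displays, the integral of its $q$th power is at most
$\|w\|_2^2(1-0.056vq^2/p)$. Therefore
$$N_q(S)\geq(1+0.112\,qv)\,N_q(X_1+X_2)\geq(1+\tau)\,N_q(X_1+X_2).$$
The right side is at least $c_q^{(2)}\sum N_q(X_i)$, a contradiction.
\end{proof}

\begin{proof}{\bf of Theorem \ref{thm:main}}
Clearly $c_q\leq c_q^{(2)}\leq u_q$. If the $X_i$ are copies of $R_q$ then
$S/\sqrt k$ converges weakly to $Z$. Lower semicontinuity of the $L^q$ norm
gives $\limsup N_q(S)/k\leq N_q(Z)$. So $c_q\leq\gamma_q$, and the constant in
Part 3 cannot be improved. The inequality in Part 3 is contained in Proposition
\ref{prop:far}.

By Lemma \ref{lem:young} and Proposition \ref{prop:far}, either (\ref{eq:aim})
holds or we are in the setting of this section. In that setting, Lemmas
\ref{lem:F} and \ref{lem:calc} give (\ref{eq:aim}) for $q\leq60$. For $q>60$,
together with Lemma \ref{lem:tiny}, they give (\ref{eq:epi}) with the constant
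$\min(\gamma_q,c_q^{(2)})$. This proves the formula for $c_q$, and Part 1.

For $q\geq70$ we have $c_q^{(2)}\leq u_q<\gamma_q$. Any pair of summands either
satisfies (\ref{eq:aim}), or by Lemmas \ref{lem:F} and \ref{lem:calc} satisfies
(\ref{eq:epi}) with the constant $\gamma_qe^{F(0,0)}=\frac12(2u_q)^{1/p^2}$.
This proves Part 2.
\end{proof}

\appendix
\section{Proofs}

\subsection{Level sets of characteristic functions}\label{sec:level}

Let $\psi$ be standard, and put $\Lambda(u)=\int_0^\infty(|\psi|-u)_+$. The
function $\sinc x=\sin x/x$ is at least $-m$ everywhere, and is less than $0.13$
for $x\geq\pi$. The next lemma transfers information from $\sinc$ to $\psi$.

\begin{lemma}\label{lem:transfer}
If $u\geq m$ and $0.13\leq c<u$, then
\begin{equation}\label{eq:transfer}
\Lambda(u)\leq\frac2{p\sqrt\nu}\bigl(q(u-c)\bigr)^{-s}
\int_0^\infty(\sinc x-c)_+^p\,dx.
\end{equation}
\end{lemma}
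\begin{proof}
By unimodality $X=YU$, where $Y>0$ is independent of $U$. Thus
$\psi(t)=\ep\sinc(Yt)\geq-m$. The function $\chi=(\sinc-c)_+$ is non-increasing
on $(0,\infty)$. Let $E=\{t>0:\psi(t)>u\}$ have measure $\ell$. The density of
$X$ has $L^q$ norm $\nu^{-1/(2p)}$, so H\"older's inequality gives
$$\int_E(\psi-c)\leq\ep\int_0^\ell\chi(Yt)\,dt=\ell\,\ep\chi(\ell|X|)
\leq\ell^{1/q}\left(\frac2{\sqrt\nu}\int_0^\infty\chi^p\right)^{1/p}.$$
Subtract $(u-c)\ell$, and maximise over $\ell$.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $(e_0,e_1,e_2,e_3)=(1,\,0.152,\,0.058,\,0.062)$, and
$$t_s(z)=\sqrt{2z}\,\sum_{j=0}^3e_jz^j
\prod_{i=1}^j\frac{(1+2s/3)(2i+3)}{2i+3+2s}.$$
If $m\leq u<1$ and $(1+2s/3)(1-u)\leq0.87$, then
$\Lambda(u)\leq\int_0^{1-u}t_s(z)\,dz$.
\end{lemma}
\begin{proof}
For $z\leq0.87$, let $x(z)\in[0,\pi]$ solve $\sinc x=1-z$. For $w=x^2/6\leq1.3$,
Taylor's theorem gives
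$$1-\sinc x\geq w\left(1-\frac{3w}{10}+\frac{3w^2}{70}-\frac{w^3}{280}\right)
\geq we^{-0.304w}.$$
So $x(z)\leq\sqrt{6w}$, where $z=we^{-0.304w}$. By Lagrange inversion,
$$\sqrt{w/z}=\sum_{j\geq0}\frac{(j+1/2)^{j-1}}{2\,j!}(0.304z)^j
=1+0.152z+0.05776z^2+z^3B(z),$$
where $B$ is increasing. At $w=1.3$ we have $z>0.875$ and $B(z)<0.062$. Hence
$x(z)\leq\sqrt{6z}\sum e_jz^j$.

Now take $1-c=(1+2s/3)(1-u)$ in (\ref{eq:transfer}), and use
$$\int_0^\infty(\sinc x-c)_+^p\,dx=p\int_0^{1-c}(1-c-z)^sx(z)\,dz.$$
Each term is a Beta integral. On inserting the formula for $\nu$, the Gamma
functions cancel and leave the stated bound.
\end{proof}

This cancellation is where the Student-$r$ distribution enters. It makes the
leading term $\sqrt{2z}$ agree with that of
$$G^{-1}(1-z)\geq\sqrt{2z}\left(1+\frac z4+\frac{13z^2}{96}
+\frac{35z^3}{384}\right).$$
The coefficients of $z,z^2,z^3$ in $t_s(z)/\sqrt{2z}$ increase with $s$, and are
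at most
\begin{equation}\label{eq:coef}
(0.159,\,0.065,\,0.074),\quad(0.162,\,0.067,\,0.08),\quad(0.181,\,0.09,\,0.131)
\end{equation}
for $s\leq1/6$, $s\leq1/4$ and $s\leq1$ respectively.

We also need the bound
\begin{equation}\label{eq:L0}
\Lambda(m)\leq\Lambda_0\qquad(s\leq1/4).
\end{equation}
In range A, Lemma \ref{lem:profile} gives $\Lambda(m)\leq0.72047$. In range B,
use (\ref{eq:transfer}) with $u=m$ and $c=0.13$. Its right side is log-convex in
$s$. With $\zeta=0.87/(1+2s/3)$, the calculation above bounds it by
$$\left(\frac{0.87-\zeta}{m-0.13}\right)^s\int_0^\zeta t_s(z)\,dz.$$
This is less than $0.721$ at $s=1/6$, and less than $0.7293$ at $s=1/4$.

\subsection{Integral estimates}\label{sec:integrals}

\begin{proof}{\bf of Proposition \ref{prop:cf}}

1. By Plancherel's theorem and $N_2\geq N_q$, we have
$\int_0^\infty\psi^2\leq P$.

For the other parts, let $y$ be a level to which Lemma \ref{lem:profile}
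applies. Let $a$ be a decreasing function whose inverse satisfies
$a^{-1}(1-z)\geq t_s(z)$ for $z\leq1-y$. Then $\Lambda(u)\leq\int(a-u)_+$ for
all $u\geq y$. This has two consequences. First, the decreasing rearrangement
$\psi^*$ of $|\psi|$ on $(0,\infty)$ satisfies
\begin{equation}\label{eq:maj}
\int_0^\ell\psi^*\leq\int_0^\ell\max(a,y)\qquad\mbox{for all }\ell>0.
\end{equation}
Second, for $r\geq2$ the function $\Omega(u)=(u^r-y^{r-2}u^2)_+$ is convex and
vanishes on $[0,y]$, so
\begin{equation}\label{eq:Omega}
\int_0^\infty|\psi|^r\leq y^{r-2}P+\int_0^\infty\Omega(a).
\end{equation}
We shall also use that, if $a$ is log-concave, then $r\int_{a<y}(a/y)^r$
increases with $r$. Hence
\begin{equation}\label{eq:tail}
\int_{a<y}(y^{r-2}a^2-a^r)\leq y^{r-2}\Bigl(1-\frac2r\Bigr)\int_{a<y}a^2.
\end{equation}

2. Take $a^{-1}(1-z)=t_s(z)$. By (\ref{eq:coef}) this is at most
$G^{-1}(1-z)-0.069z\sqrt{2z}$. For $u\geq y$ we have
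$\Omega'(u)\geq y^{r-2}(r-2)(3u-2y)$. Therefore
$$\int\Omega(a)\leq\int\Omega(G)-y^{r-2}(r-2)Q,\qquad
Q=0.069\int_0^{1-y}z\sqrt{2z}\,(3-3z-2y)\,dz.$$
Put $M_y=\int_{G<y}G^2$. By (\ref{eq:Omega}), and (\ref{eq:tail}) applied to $G$,
$$y^{2-r}\int_0^\infty(|\psi|^r-G^r)\leq P-\frac{\sqrt\pi}2
+\Bigl(1-\frac2r\Bigr)M_y-(r-2)Q.$$
Maximising over $r\geq2$, the right side is at most $P-P_y$, where
$P_y=\sqrt\pi/2-(\sqrt{M_y}-\sqrt{2Q})_+^2$. Three choices of $y$ complete the
proof:
$$\begin{array}{c|ccccc}
s&y&M_y\leq&Q\geq&P_y\geq&P\leq\\\hline
[0.25,\,0.36]&0.30&0.0251&0.0143&0.8862&0.8832\\
{}[0.36,\,0.6]&0.38&0.0436&0.0107&0.8822&0.8751\\
{}[0.6,\,1]&0.48&0.0768&0.0070&0.8610&0.8605
\end{array}$$

3. Take $a(t)=(1-\theta t^2/2)_+^{1/\theta}\leq G(t)$, with $\theta$ and $y$ as
in Section \ref{sec:fourier}. Then
$$\frac{a^{-1}(1-z)^2}{2z}=\frac{1-(1-z)^\theta}{\theta z},$$
whose Taylor coefficients are positive. By (\ref{eq:coef}), it exceeds
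$t_s(z)^2/(2z)$ by at least $z^2(0.0196-0.0533z+0.056z^2)$ in range A, and by at
least $z^2(0.0249-0.0583z+0.06z^2)$ in range B. Both are non-negative, so
(\ref{eq:maj}) and (\ref{eq:Omega}) apply.

Using $\Gamma(x+1)>\sqrt{x+1/4}\;\Gamma(x+1/2)$,
$$\int_0^\infty a^r=\sqrt{\frac\pi{2\theta}}\,
\frac{\Gamma(r/\theta+1)}{\Gamma(r/\theta+3/2)}
\leq\sqrt{\frac\pi{2r}}\left(1+\frac{3\theta}{4r}\right)^{-1/2}.$$
The exact formula gives $\int a^2\geq\alpha$. Substituting $v=1-\theta t^2/2$
gives
$$\int_{a<y}a^2\leq\frac{y^{2+\theta}}{(2+\theta)\,a^{-1}(y)}\leq M.$$
Now (\ref{eq:Omega}) and (\ref{eq:tail}) yield $\Psi_r\leq\Pb(r)$.

On $[2,4.8]$, the second derivatives of the two terms of (\ref{eq:Pb}) are at
least $-0.27/r^3$ and $0.3/r^3$, so $\Pb$ is convex there. We have
$\Pb(2.4)<0.9997$. For $r\geq4.8$ the two terms are at most $1-0.11/r$ and
$0.02/r$. Hence $\Pb<1$ on $[2.4,\infty)$.

The last statement follows from (\ref{eq:maj}), since $\max(a,y)\leq G$ on
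$[0,1.6]$ and $u^r$ is convex and increasing.

4. Let $b$ be the derivative of the concave function
$$\ell\mapsto\min\left(\int_0^\ell\max(a,y),\;\Lambda_0+m\ell\right).$$
By (\ref{eq:maj}) and (\ref{eq:L0}), $\int_0^\ell\psi_1^*\leq\int_0^\ell b$ for
all $\ell$. In both ranges the second term in the minimum is the smaller one at
$\ell=1.6$. So $b-m$ is non-negative, non-increasing, and zero beyond $1.6$.

Put $w(t)=\psi_2^*(t\sqrt{\omega/r})^r$. By rearrangement and integration by
parts, the integral defining $K$ is at most
$$\int bw=\int(b-m)w+m\int w
\leq\int(b-m)G^\omega+m\Pb(r)\int G^\omega,$$
where the last step uses Part 3. It remains to show that
$$J(\omega):=\sqrt{2(1+\omega)/\pi}\int_0^\infty bG^\omega\leq J.$$

We have $\int(b-m)\leq\Lambda_0$. On $[0,\sqrt2]$, Taylor's theorem gives
$$b(t)\leq a(t)\leq a_3(t):=1-\frac{t^2}2+\frac{(1-\theta)t^4}8
-\frac{(1-\theta)(1-2\theta)t^6}{48}.$$
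Therefore
$$\int_0^\infty bG^\omega\leq m\sqrt{\frac\pi{2\omega}}+\Lambda_0e^{-\omega}
+\int_0^{\sqrt2}(a_3-m)(G^\omega-e^{-\omega}).$$
Integrating the exponential series term by term gives these upper bounds on
$J(\omega)$:
$$\begin{array}{c|ccc}
\omega&0.81&1.2&1.54\\\hline
\mbox{range A}&0.99086&0.9842&0.9843\\
\mbox{range B}&0.9958&0.988&0.988
\end{array}$$
For each of our constants $J$, the function $b-JG$ has sign pattern $+,-,+$. By
the variation diminishing property of the Laplace transform \cite{kar},
$J(\omega)-J$ cannot have the pattern $-,+,-$. So the bounds extend to the
intermediate values of $\omega$.
\end{proof}

\subsection{One large summand}\label{sec:young}

In this section and the next we use two elementary facts. If $Y''\leq C$ on an
interval of length $\ell$, then $Y$ lies at most $C\ell^2/8$ below its chord. If
$Y''\leq1/s$ on $(0,0.04]$, then $Y$ lies at most $s\log(0.04/s)\leq0.04-s$
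below its chord.

\begin{proof}{\bf of Lemma \ref{lem:young}}
We use the following consequence of the sharp Young inequality \cite{bec,bl},
due to Ram and Sason \cite{rs} (see also \cite{bc}). For positive $\theta_i$
with sum $1$,
$$\log N_q(S)\geq s\log q+\sum_i\left(\theta_i\log\frac{N_q(X_i)}{\theta_i}
+(p-\theta_i)\log\Bigl(1-\frac{\theta_i}p\Bigr)\right).$$
Take $\theta_1=1-\epsilon$. For $j\geq2$ take $\theta_j=\epsilon\lambda_j/\mu$,
and use $(p-\theta_j)\log(1-\theta_j/p)\geq-\theta_j$. The logarithm of the
ratio of the two sides of (\ref{eq:aim}) is then at least
$$Y=(s+\epsilon)\log\frac{s+\epsilon}p
+(1-\epsilon)\log\frac{\lambda_1}{1-\epsilon}
+\epsilon\log\frac\mu\epsilon-\epsilon+L(s)+\log\frac6\pi.$$
This increases with $\lambda_1$ up to its maximum at $\lambda_1=1-\epsilon$.
Beyond that point we replace $\epsilon$ by $\mu$, and it continues to increase.
So we may take $\lambda_1=\lb$, and regard $Y$ as a function of $s$.

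On $(0,1/6]$ take $\epsilon=s$. Then $Y-s\log s$ is concave, so $Y''\leq1/s$,
and
$$\begin{array}{c|ccccccc}
s&0&0.04&0.06&0.08&0.1&0.13&1/6\\\hline
Y\geq&0.049&0.006&0.0028&0.0024&0.0031&0.0041&0.0027
\end{array}$$
On $[1/6,0.6]$ take $\epsilon=1/6$. Then $Y''\leq1.6$, and at $s=1/6$, $0.25$,
$0.4$, $0.6$ the values of $Y$ exceed $0.0027$, $0.0058$, $0.015$, $0.019$.

On $[0.6,1]$ take $\epsilon=1/20$. Then $Y''\leq0.6$, and $Y>0.03$ at both ends.

In each case the chord estimates give $Y>0$.
\end{proof}

\subsection{The two-summand function}\label{sec:calc}

\begin{proof}{\bf of Lemma \ref{lem:calc}}
We eliminate $d$, $\tau$ and $s$ in turn. First,
$$\frac{\partial\Phi}{\partial(h^2)}=\frac{q+1}{p(1-h)(1+qh)}.$$
This decreases in $h$ on our range, and is at least $4/(1+2s)>3.03$. Hence $F$
is concave in $d^2$ for $d^2\leq2.4h_0^2$. For larger $d$ we have $h=d$, and $F$
is increasing. This shows that $F(0,d)\geq F(0,0)$. It also shows that we need
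only consider the two edges $d=0$ and $d^2=2.4h_0^2$.

On each edge $h^2$ and $d^2$ are multiples of $\tau$. At a stationary point of
$F$ in $\tau$, differentiating once more gives
$$\frac{d^2F}{d\tau^2}\leq\frac1{1+\tau}\left(\frac1{1+\tau}
-\frac1{2\tau}\Bigl(\frac{qh}{1+qh}-\frac h{1-h}\Bigr)\right).$$
On the first edge $h\geq0.314\sqrt\tau$ and $h+1/q\leq0.2$. On the second
$h\geq0.486\sqrt\tau$ and $h+1/q\leq0.282$. In both cases the inner bracket is
at least $\sqrt\tau>2\tau/(1+\tau)$. So every stationary point is a strict local
maximum, and we need only consider the extreme values of $\tau$.

Next, for fixed $h$ we have $\partial^2\Phi/\partial s^2\leq1/s$. To see this,
write
$$\Phi-s\log s=\left(-\frac2p\log(1-h)-s\log p\right)+\frac{2s}{p^2}\,l(s)
+L(s)-\log\frac\pi3,$$
where $l(s)=\log\bigl((1+2s)/(2s+2ph)\bigr)$. The first bracket and $L$ are
concave. Also $l>0$, $l'<0$ and $l''\leq(2+1/s)|l'|$, which makes $sl/p^2$
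concave for $s\leq0.18$.

{\bf The endpoint $\tau=\tau_0$.} On both edges we have the following lower
bounds on $F$:
$$\begin{array}{c|cccccc}
s_0&0&0.04&0.06&0.08&0.10&0.12\\
s_1&0.04&0.06&0.08&0.10&0.12&0.14\\\hline
\mbox{at }s=s_0&0.072&0.025&0.018&0.015&0.014&0.015\\
\mbox{at }s=s_1&0.010&0.010&0.0048&0.0016&0.0021&0.0044
\end{array}$$
By the chord estimates, $F\geq0.0009$ throughout.

{\bf The endpoint $\tau=0$, for $q\leq60$.} Here $F=\Phi(s,0)$. This exceeds
$0.019$ at $s=0.04,0.06,\ldots,0.14$, and hence exceeds $0.017$ in between. On
$(0,0.04]$ its derivative is at least $1.7\log(q/2)-\log q-1.04>0$. At $s=1/59$,
that is $q=60$, it exceeds $0.0006$. This proves Part 1.

{\bf The endpoint $\tau=6s^2$, for $q>60$.} We have
$$F-\log\frac{u_q}{\gamma_q}\geq\frac{2s}{p^2}\bigl(qh-\log(1+qh)\bigr)
-4s^2\log\frac{q+1}2-\tau-3.03d^2.$$
On the two edges $qh\geq0.769$ and $qh\geq1.19$, so the first term is at least
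$0.38s$ and $0.78s$ respectively. The next two terms total at least $-0.334s$.
The last term vanishes on the first edge, and is at least $-0.073s$ on the
second. This proves Part 2.

Finally, $\log(u_q/\gamma_q)$ is increasing in $s$ on $(0,0.04]$, by the same
bound on the derivative. It is less than $-0.0006$ at $q=70$, which proves
Part 3.
\end{proof}

\end{document}
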